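\documentclass[prl,aps,twocolumn,amsfonts,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\nn{\nonumber\\}
\def\fr#1{(\ref{#1})}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\hd{\mathfrak{h}}
\def\veps{\varepsilon}

\begin{document}

\title{Time evolution of local observables from a single eigenstate,\\ with or without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Caux and Essler conjectured that the time evolution of local observables after a quench to an integrable model follows from the initial state and one representative eigenstate. We prove their formula for every translationally invariant finite-range spin Hamiltonian, integrable or not, in any dimension $d$ and for any ergodic initial state, provided the representative is drawn with its Born weight. For exponentially clustering initial states the mean square error is $O\big((1+t)^d/L^d\big)$. We then derive a correction term, fixed by the zeros of a generating function. For quenches from unique ground states, gapped or gapless, it makes the formula valid outside a set of eigenstates of exponentially small weight. A quench to the transverse-field Ising chain shows that the correction is needed. Translational invariance of the initial state cannot be dropped, whereas low entanglement can.
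\end{abstract}

\maketitle

{\it Introduction.}
Cold atomic gases have made the unitary relaxation of many-body systems observable \cite{KWW}, and integrable models supply much of what is known about it exactly \cite{EF}. Even in these models the time dependence is hard to obtain, because an expectation value after a quench is a double sum over exponentially many eigenstates. Caux and Essler \cite{CE} argued that one of the sums can be removed. For a quench from a state $|\Psi\rangle$ to an integrable Hamiltonian $H$ they conjectured that, in the thermodynamic limit and at all times,
\be
\langle O(t)\rangle={\rm Re}\,w_\Phi(t),\qquad
w_\Phi(t)=\frac{\langle\Phi|O(t)|\Psi\rangle}{\langle\Phi|\Psi\rangle}.
\label{CE}
\ee
Here $O$ is a local Hermitian operator, $O(t)=e^{iHt}Oe^{-iHt}$, and $\langle\cdot\rangle$ is the average in $|\Psi\rangle$. The state $|\Phi\rangle$ is a single eigenstate of $H$, whose root density is the saddle point of a generalized Thermodynamic Bethe Ansatz.

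Equation \fr{CE} is the dynamical part of the quench action method \cite{Caux}. It has been applied to the sine-Gordon \cite{BSE}, Lieb-Liniger \cite{DPC,GE} and Ising \cite{GFE} models, but its derivation is heuristic. As Senese and Essler note \cite{SE}, its validity at finite times has been established only for models that map to free theories. Their work adds a Monte Carlo test in the Lieb-Liniger gas. The choice of $|\Phi\rangle$ is also delicate. Granet and Essler \cite{GE} found that the dependence on this choice cancels at leading orders of a strong coupling expansion. They also constructed an ad hoc initial state of a free theory for which it does not cancel, although typical representatives remain correct. For chaotic systems, products of overlaps and matrix elements have been described by a statistical ansatz \cite{FDP}.

We show here that \fr{CE} is a theorem which does not require integrability. Consider spins of finite dimension on a periodic cubic lattice with $V=L^d$ sites. A local operator is one that acts on a fixed finite set of sites and does not depend on $L$. For any operator $B$ we write $B_x$ for its translate by $x$, and $\hat B=\sum_xB_x$. The Hamiltonian is $H=\hat\hd$, with $\hd$ an arbitrary local Hermitian operator. The initial state is a normalized eigenvector of the translations. Periodic states such as the N\'eel state are included by treating a unit cell as one site.

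Let $\{|\Phi\rangle\}$ be any orthonormal basis of joint eigenvectors of $H$ and the translations. We denote by $\bP$ and $\bE$ probabilities and averages with respect to the Born weights
\be
p_\Phi=|\langle\Phi|\Psi\rangle|^2 .
\ee
In an integrable model this is the distribution whose saddle point defines the representative root density. It can be sampled when the overlaps are known \cite{AC}.

Our first result proves \fr{CE}, without the need to take the real part.

{\bf (I)} {\it Suppose that $|\Psi\rangle$ converges locally, as $L\to\infty$, to an ergodic state. Then for every $T$}
\be
\lim_{L\to\infty}\bE\sup_{|t|\le T}\big|w_\Phi(t)-\langle O(t)\rangle\big|^2=0.
\label{Ia}
\ee
{\it If $|\Psi\rangle$ clusters exponentially, uniformly in $L$, then with $C$ independent of $t$, $T$ and $L$,}
\bea
\bE\,\big|w_\Phi(t)-\langle O(t)\rangle\big|^2&\le& C\,(1+|t|)^d/L^d,
\label{Ib}\\
\bE\sup_{|t|\le T}\big|w_\Phi(t)-\langle O(t)\rangle\big|^2&\le& C\,(1+T)^{d+1}/L^d .\quad
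\label{Ic}
\eea

Ergodic means that the variance of the average of any local observable over a cube tends to zero as the cube grows. Exponential clustering is defined in \fr{cluster} below, and holds for unique gapped ground states \cite{HK}.

We shall see that the eigenstates violating \fr{CE} can carry a weight as large as a power of $1/L$. Our second result repairs this. Define the entire function
\be
g_\Phi(z,t)=\frac{\langle\Phi|e^{z\hat O(t)}|\Psi\rangle}{\langle\Phi|\Psi\rangle},
\label{g}
\ee
and let $z_j$ be its zeros at time $t$, repeated according to multiplicity. For $r>0$ set
\be
W_\Phi(t)=w_\Phi(t)+\frac1V\sum_{|z_j|<r}\Big(\frac1{z_j}-\frac{z_j^*}{r^2}\Big).
\label{W}
\ee

{\bf (II)} {\it Let $|\Psi\rangle$ be a ground state of $H_0=\hat\hd_0$, with $\hd_0$ local. Suppose that exactly one translationally invariant state of the infinite lattice minimizes the energy per site of $H_0$. Then for all $T,\epsilon>0$ there is an $r_0>0$ such that, for each $0<r\le r_0$ and all sufficiently large $L$,}
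\be
\bP\Big[\sup_{|t|\le T}\big|W_\Phi(t)-\langle O(t)\rangle\big|>\epsilon\Big]\le e^{-\epsilon rV/9}.
\label{II}
\ee

No spectral gap is assumed. The hypothesis covers all translationally invariant pure product states, the N\'eel and dimer states, and the paramagnetic and critical ground states of the XY chain \cite{AM,BR}. It implies the hypothesis of \fr{Ia}, because a unique minimizer is extremal among invariant states and hence ergodic \cite{BR}.

{\it Self-averaging of the single-eigenstate formula.}
The ratio $w_\Phi$ is a weak value \cite{AAV}. To prove (I) we combine two known ideas. One is that the fluctuations of weak values over a complete basis reproduce the quantum variance \cite{Hofmann,HS}. The other is the spatial averaging used in proofs of weak eigenstate thermalization \cite{BKL,Mori}.

If $p_\Phi>0$, then $|\Phi\rangle$ and $|\Psi\rangle$ have the same momentum. Hence $\langle\Phi|O_x(t)|\Psi\rangle$ does not depend on $x$, and we may replace $O(t)$ by $\hat O(t)/V$ in $w_\Phi$. The weight $p_\Phi$ then cancels the exponentially small denominator:
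\bea
&&\bE\,\big|w_\Phi(t)-\langle O(t)\rangle\big|^2\nn
&&\quad=\sum_{\Phi:\,p_\Phi>0}\big|\langle\Phi|\big(\hat O(t)/V-\langle O(t)\rangle\big)|\Psi\rangle\big|^2\nn
&&\quad\le\big\|\big(\hat O(t)/V-\langle O(t)\rangle\big)\Psi\big\|^2\equiv\sigma^2(t).
\label{key}
\eea
The right-hand side is the variance of a spatial average and contains no reference to the eigenstates. In the supplementary material we use the Lieb-Robinson bound to show that $\sigma(t)\to0$ at fixed $t$ for ergodic states, and that $\sigma^2(t)\le C(1+|t|)^d/V$ for clustering ones. This gives \fr{Ib}.

To obtain uniformity in time we use, for $T\ge1$,
\be
\sup_{|t|\le T}|f|^2\le\int_{-T}^T\!dt\,\big(2|f|^2+|\dot f|^2\big).
\label{sob}
\ee
This holds because the maximum of $|f|^2$ is at most its mean plus $\int 2|f||\dot f|$. Take $f=w_\Phi(t)-\langle O(t)\rangle$. Its derivative is the same quantity for the local operator $i[H,O]$, so \fr{key} controls both terms. This gives \fr{Ic} and, by dominated convergence, \fr{Ia}.

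The dependence of \fr{Ib} on $V$ cannot be improved. For $O=\hd$ one has $w_\Phi=E_\Phi/V$, and \fr{key} is an equality. The mean square error is then of order $1/V$ whenever the energy variance is extensive.

{\it Exponentially rare exceptions.}
For diagonal matrix elements, convexity turns bounds on generating functions into large deviation estimates \cite{Mori}. A weak value is not an average in a positive state, so that argument is unavailable. We use analyticity in $z$ instead.

The physical input is the following bound, which is proved in the supplementary material. Under the hypothesis of (II), for every $\eta,T>0$ there are $\lambda_0>0$ and $L_0$ such that
\be
\big\|e^{\lambda(\hat O-V\langle O(t)\rangle)}\Psi(t)\big\|\le e^{\eta|\lambda|V}
\label{mgf}
\ee
for real $|\lambda|\le\lambda_0$, $|t|\le T$ and $L\ge L_0$. Here $|\Psi(t)\rangle=e^{-iHt}|\Psi\rangle$. We take $T\ge1$ and $\eta=\epsilon/9$, and we choose $r\le\lambda_0$ small enough that $8r\|O\|_*\le1$, with the norm defined in \fr{norm}.

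Let an overline denote the average over the circle $z=re^{i\theta}$, and put
\be
u_\Phi(z,t)=\ln|g_\Phi(z,t)|-V\langle O(t)\rangle\,{\rm Re}\,z .
\ee
We first express $W_\Phi$ through $u_\Phi$. Write
\be
g_\Phi=e^{F(z)}\prod_{|z_j|\le r}(1-z/z_j),
\ee
with $F$ holomorphic on the closed disc and $F(0)=0$. By translational invariance,
\be
Vw_\Phi=\partial_zg_\Phi(0,t)=F'(0)-\sum_{|z_j|\le r} 1/z_j .
\ee
On the circle, $\ln|1-z/z_j|=\ln(r/|z_j|)+{\rm Re}\ln(1-z_j/z)$. Reading off the zeroth and first Fourier coefficients, we find
\bea
\overline{u_\Phi}&=&\sum_{|z_j|<r}\ln(r/|z_j|)\ \ge\ 0,
\label{jensen}\\
\frac{2}{rV}\,\overline{e^{-i\theta}u_\Phi}&=&W_\Phi(t)-\langle O(t)\rangle .
\label{fourier}
\eea
The first of these is Jensen's formula. Its role is to turn an upper bound on $u_\Phi$ into a two-sided one. Indeed $|u|\le\ln(1+e^{2u})-u$, so \fr{jensen}, \fr{fourier} and concavity of the logarithm give, for every eigenstate with $p_\Phi>0$,
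\be
\big|W_\Phi(t)-\langle O(t)\rangle\big|\le\frac2{rV}\ln\Big(1+\overline{e^{2u_\Phi}}\Big).
\label{det}
\ee

It remains to bound $e^{2u_\Phi}$. We have $p_\Phi e^{2u_\Phi}=|G_\Phi|^2$, where
\be
G_\Phi(z,t)=\langle\Phi|e^{z(\hat O-V\langle O(t)\rangle)}|\Psi(t)\rangle .
\ee
Since $\hat O$ is Hermitian, the imaginary part of $z$ only contributes a unitary factor. Completeness and \fr{mgf} therefore give $\sum_\Phi|G_\Phi|^2\le e^{2\eta rV}$ on the circle. A time derivative inserts, next to $\langle\Phi|$, the operator
\be
-i\,e^{z\hat O}He^{-z\hat O}-zV\partial_t\langle O(t)\rangle ,
\ee
whose norm is $O(V)$ by \fr{conj}. Applying \fr{sob} to $G_\Phi$ and summing over $\Phi$, we obtain
\be
\bE\sup_{|t|\le T}\overline{e^{2u_\Phi}}\le CV^2e^{2\eta rV},
\ee
with $C$ independent of $L$. By Markov's inequality the supremum exceeds $e^{4\eta rV}$ with probability at most $CV^2e^{-2\eta rV}$. For all other eigenstates the right-hand side of \fr{det} is at most $8\eta+2\ln2/(rV)$. For large $V$ this is less than $\epsilon$, and \fr{II} follows.

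Result (II) has two consequences for the quench action method. First, $W_\Phi=w_\Phi$ when the disc contains no zeros. Apart from exponentially rare eigenstates, zeros of $g_\Phi$ near the origin are thus the only way in which \fr{CE} can fail.

Second, exact Born sampling is no longer needed. Let ${\cal S}$ be any set of eigenstates on which the quench action vanishes to extensive order, in the sense that
\be
|{\cal S}|\,\min_{\Phi\in{\cal S}}p_\Phi\ge e^{-o(V)} .
\ee
This is the property that a saddle-point macrostate is meant to have. By \fr{II}, at most $e^{-\epsilon rV/9}/\min_{\cal S}p_\Phi$ of its members are exceptional. The corrected formula therefore holds for all but a fraction $e^{-\epsilon rV/9+o(V)}$ of the states in ${\cal S}$, counted with equal weight.

{\it An explicit example: quenches to the Ising chain.}
Consider the XY chain
\bea
H(\gamma,h)&=&-J\sum_{j=1}^L\Big[\frac{1+\gamma}2\sigma^x_j\sigma^x_{j+1}\nn
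&&\qquad+\frac{1-\gamma}2\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\Big].
\eea
We quench from the ground state of $H(\gamma_0,h_0)$ to the Ising Hamiltonian $H(1,h)$, with $h_0,h>1$ and $L$ a large multiple of four, and take $O=\sigma^z_1$.

After a Jordan-Wigner transformation the relevant momenta $0<k<\pi$ are the odd multiples of $\pi/L$. Each pair $(k,-k)$ contributes a two-level system with Pauli matrices $\tau_k^a$, in terms of which $\hat O=2\sum_k\tau^z_k$ and
\be
H(\gamma,h)=-2J\sum_k\big[(h-\cos k)\tau_k^z+\gamma\sin k\,\tau^x_k\big].
\ee
Let $\tan\theta_k=\sin k/(h-\cos k)$ and $\tan\theta^0_k=\gamma_0\sin k/(h_0-\cos k)$, with both angles in $(-\pi/2,\pi/2)$. Define
\be
K_k=\tan\frac{\theta_k^0-\theta_k}{2},\quad \veps_k=2J\sqrt{1+h^2-2h\cos k}.
\ee
The eigenstates in this sector are labelled by $s_k=+1$ for an empty quasiparticle pair and $s_k=-1$ for an occupied one. Under $\bP$ the $s_k$ are independent, and $s_k=-1$ has probability $K_k^2/(1+K_k^2)$. Evaluating the matrix elements in each two-level system gives
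\bea
w_\Phi&=&\frac2L\sum_kw_k,\quad g_\Phi=\prod_k(\cosh2z+w_k\sinh2z),\nn
w_k&=&s_k\cos\theta_k-\sin\theta_k\big(K_ke^{-2i\veps_kt}\big)^{s_k}.
\label{wk}
\eea

{\sl Regular quenches.} For $\gamma_0=1$ and $h_0\ne h$, as in Ref.~\cite{CE}, both $|K_k|$ and $\sin\theta_k$ lie between positive multiples of $\sin k$. The $w_k$ are then uniformly bounded. Hence $g_\Phi$ has no zeros in a disc that is independent of $\Phi$, $t$ and $L$, and \fr{II} applies to the uncorrected formula.

{\sl A quench that needs the correction.} Now take $\gamma_0=1/2$ and $h_0=h/2$, with $h>2$. The initial state is a gapped paramagnet, so both (I) and (II) apply. The angle $\theta^0_k-\theta_k$ vanishes at $k=\pi/2$ with slope $-1/(1+h^2)$. At $q=\pi/2+\pi/L$ we therefore have
\be
K_q\simeq-\frac{\pi}{2(1+h^2)L}.
\ee
Consider the eigenstates with $s_q=-1$, whose total weight is of order $L^{-2}$. Fixing one pair does not affect the root density. The remaining terms in $w_\Phi$ are independent and obey $\bE|w_k|^2\le1$. Their sum has mean $\langle O(t)\rangle+O(1/L)$ and variance $O(1/L)$. Conditionally on $s_q=-1$, and at any fixed $t$, it follows that
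\be
w_\Phi(t)-\langle O(t)\rangle\to\frac4\pi\sqrt{1+h^2}\;e^{4iJ\sqrt{1+h^2}\,t}
\label{spurious}
\ee
in probability. For these representatives \fr{CE} predicts an undamped oscillation whose amplitude exceeds $\|O\|$.

The mechanism, a single pair with anomalously small overlap, is the one identified in Ref.~\cite{GE}. Here it occurs for a gapped lattice ground state, and it shows that \fr{II} is false if $W_\Phi$ is replaced by $w_\Phi$ or by its real part. The correction removes the defect. The factor $k=q$ in $g_\Phi$ vanishes at $z\simeq-1/(2w_q)=O(1/L)$. This zero contributes $-2w_q/L$ to \fr{W} at leading order, which cancels \fr{spurious}.

{\it Range of validity.}
Ref.~\cite{CE} ends by asking whether the initial state must be translationally invariant and weakly entangled. We can answer both questions, and also determine the time window.

{\sl Entanglement.} Low entanglement is not needed, since \fr{Ia} only involves the local limit of $|\Psi\rangle$. For example, let the sites $x$ and $x+L/2$ of a chain be paired in the state $\cos\alpha|\!\uparrow\uparrow\rangle+\sin\alpha|\!\downarrow\downarrow\rangle$, with $0<\alpha<\pi/2$. This state is translationally invariant and has volume-law entanglement. Its local limit is a mixed product state, which is ergodic.

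{\sl Translational invariance.} A single misaligned spin destroys the formula, whatever the Hamiltonian. Take $|\Psi\rangle=|\psi\rangle\otimes|\Psi'\rangle$, where $|\Psi'\rangle$ is arbitrary and $|\psi\rangle$ is a spin-1/2 state drawn uniformly from the Bloch sphere. Draw $|\Phi\rangle$ with its Born weight. Let $\delta$ be the Euclidean distance, at $t=0$, between the Bloch vector of $|\psi\rangle$ and the prediction \fr{CE} for it. Then, exactly and for every $L$,
\be
{\rm Prob}\,[\delta>a]=(1+a^2)^{-2},\qquad a\ge0 .
\label{nogo}
\ee
To see this, write $\langle\Phi|\Psi\rangle=\langle v_\Phi|\psi\rangle$. The two-component vectors $v_\Phi$ do not depend on $\psi$ and obey $\sum_\Phi\|v_\Phi\|^2=2$. In axes where $|\psi\rangle=|\!\uparrow\rangle$, the weak values of $(\sigma^x,\sigma^y,\sigma^z)$ are $(\zeta,i\zeta,1)$, with $\zeta=\langle v_\Phi|\!\downarrow\rangle/\langle v_\Phi|\!\uparrow\rangle$. Hence $\delta=|\zeta|$. For each $\Phi$ the quantity $y=1/(1+|\zeta|^2)$ is uniform on $[0,1]$, and $p_\Phi=\|v_\Phi\|^2y$. The probability is therefore $2\int_0^{1/(1+a^2)}y\,dy$, which is \fr{nogo}.

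{\sl Late times.} By \fr{Ib} the formula holds at any time $t=o(L)$. For $d=1$ this window is optimal under the hypothesis of \fr{Ib}. In the supplementary material we give a chain and a sequence of product states for which \fr{CE} fails at $t=\alpha L$, for every $0<\alpha\le1/20$, on eigenstates of limiting weight at least $1/e$.

{\it Conclusions.}
We have proved the single-eigenstate formula \fr{CE} for translationally invariant finite-range spin systems in any dimension. It follows from translational invariance and the absence of macroscopic fluctuations. Integrability may be needed to evaluate the remaining spectral sum, but plays no part in its validity. The representative state must be typical, as the root density alone does not suffice. With the correction \fr{W}, atypical states become exponentially rare.

Several questions remain. We have not proved the companion statement of Ref.~\cite{CE}, that the limit $t\to\infty$ equals the diagonal element $\langle\Phi|O|\Phi\rangle$. Inequality \fr{key} also holds in continuum theories such as the Lieb-Liniger gas whenever its right-hand side is finite, but our bounds on $\sigma(t)$ do not cover them. Finally, it would be useful to know whether integrable initial states of interacting models give a zero-free disc for $g_\Phi$ under a simple condition on the overlaps.

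\appendix

\section{\large Supplementary Material}

\subsection{The variance $\sigma^2(t)$ in \fr{key}}

We use the Lieb-Robinson bound in the following form \cite{LR,NOS}. Let $O^{[\ell]}(t)$ be the evolution of $O$ under those terms of $H$ that lie within distance $\ell$ of its support. Then
\be
\|O(t)-O^{[\ell]}(t)\|\le Ce^{v|t|-\mu\ell},
\label{LR}
\ee
with $C,v,\mu>0$ independent of $L$, $\ell$ and $t$.

{\sl Ergodic states.} Fix $t$ and $\eta>0$. By \fr{LR} there is a local Hermitian $B$ with $\|O(t)-B\|\le\eta$ for all large $L$. Let $B^{(R)}$ be the average of $B_x$ over a cube of side $R$. The operator $\hat B/V$ is the average of all translates of $B^{(R)}$. The triangle inequality and translational invariance give
\be
\sigma(t)\le2\eta+\big\|\big(B^{(R)}-\langle B\rangle\big)\Psi\big\| .
\ee
As $L\to\infty$ the last term tends to the standard deviation of $B^{(R)}$ in the limit state. By ergodicity this vanishes as $R\to\infty$. Since $\eta$ is arbitrary, $\sigma(t)\to0$. We also have $\sigma(t)\le2\|O\|$, which justifies the use of dominated convergence.

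{\sl Clustering states.} The assumption is that, for operators $A,B$ supported on disjoint sets $X,Y$,
\be
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C_0|X||Y|\,\|A\|\|B\|\,e^{-{\rm dist}(X,Y)/\xi},
\label{cluster}
\ee
with $C_0$ and $\xi$ independent of $L$. We have
\be
\sigma^2(t)=\frac1V\sum_x\big[\langle O_x(t)O(t)\rangle-\langle O(t)\rangle^2\big].
\ee
As in Ref.~\cite{BHV}, truncate both operators by \fr{LR} with $\ell=|x|/3$, and apply \fr{cluster} to the truncated operators. The summand is then bounded in modulus by $C\min(1,e^{v|t|-\mu'|x|})$ for some $\mu'>0$. The sum over $x$ is at most $C(1+|t|)^d$, as claimed.

\subsection{Operator bounds}

The estimates of this subsection are variants of the standard nested commutator expansion \cite{BR}. Define
\be
\|B\|_*=\inf\sum_Xe^{|X|}\|B^X\| ,
\label{norm}
\ee
where the infimum is over all decompositions $B=\sum_XB^X$ with $B^X$ supported on the set of sites $X$. This norm dominates the operator norm. For a local operator it is bounded uniformly in $L$.

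{\sl Conjugation.} For complex $z$ with $8|z|\|B\|_*\le1$,
\be
\big\|e^{z\hat B}\hat Ae^{-z\hat B}-\hat A\big\|\le8V|z|\,\|B\|_*\|A\|_*\le V\|A\|_* .
\label{conj}
\ee
To prove this, take one term of $A$, supported on $X_0$, and expand its $n$-fold commutator with $\hat B$. At step $j$ we pick a translate of some $B^{X_j}$, which must meet the support accumulated so far. That support has at most $m=\sum_{i=0}^n|X_i|$ sites, so there are at most $m|X_j|$ such translates. Using $m^n\le2^nn!\,e^{m/2}$ and $|X|e^{|X|/2}\le e^{|X|}$, we get
\bea
\|{\rm ad}_{\hat B}^nA^{X_0}\|&\le&2^n\|A^{X_0}\|\!\!\sum_{X_1,\dots,X_n}\!\!m^n\prod_{j=1}^n|X_j|\|B^{X_j}\|\nn
&\le&n!\,\Big(4\sum_Xe^{|X|}\|B^X\|\Big)^ne^{|X_0|}\|A^{X_0}\| .\nonumber
\eea
Optimizing the decompositions gives $\|{\rm ad}_{\hat B}^nA\|\le n!\,(4\|B\|_*)^n\|A\|_*$. Summing the exponential series and the $V$ translates of $A$ gives \fr{conj}.

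{\sl Comparison.} For real $\lambda$ with $8|\lambda|\|B\|_*\le1$,
\be
\big\|e^{\lambda\hat A}e^{-\lambda\hat B}\big\|\le e^{2V|\lambda|\,\|A-B\|_*}.
\label{compare}
\ee
Indeed $U=e^{\lambda\hat A}e^{-\lambda\hat B}$ obeys $\partial_\lambda U=U\,e^{\lambda\hat B}(\hat A-\hat B)e^{-\lambda\hat B}$. By \fr{conj} the factor multiplying $U$ has norm at most $2V\|A-B\|_*$, and Gronwall's inequality applies.

{\sl Short times.} Let $\hd$ act on $b$ sites and $O$ on $m$ sites. Then ${\rm ad}_H^nO$ is a sum of at most $[b(m+nb)]^n$ nested commutators. Each has norm at most $(2\|\hd\|)^n\|O\|$ and acts on at most $m+nb$ sites. Since $(m+nb)^n\le b^nn!\,e^{n+m/b}$,
\be
\frac{\|{\rm ad}_H^nO\|_*}{n!}\le\frac{e^{m+m/b}\|O\|}{(2\tau)^{n}},\quad
\tau=\frac{e^{-b-1}}{4b^2\|\hd\|}.
\label{taylor}
\ee
The Taylor series of $O(s)$ thus converges in $\|\cdot\|_*$, uniformly in $L$ and $|s|\le\tau$. The time $\tau$ does not depend on $O$, which will allow us to iterate.

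\subsection{Proof of the bound \fr{mgf}}

Call a sequence of normalized translation eigenvectors $|\chi\rangle$, indexed by $L$, {\it sharp} if the following holds. For every local Hermitian $B$ and every $\eta>0$ there are $\lambda_0>0$ and $L_0$ such that
\be
\ln\big\|e^{\lambda\hat B}\chi\big\|\le V\big(\lambda\langle\chi|B|\chi\rangle+\eta|\lambda|\big)
\label{sharp}
\ee
for real $|\lambda|\le\lambda_0$ and $L\ge L_0$. We show that $|\Psi\rangle$ is sharp and that time evolution preserves sharpness. Related concentration bounds for product states and for states with a finite correlation length were obtained in Ref.~\cite{Anshu}.

{\sl The initial state.} Let $\omega$ be the unique minimizer in (II), and $E_0$ the ground state energy of $H_0$ on the periodic lattice. Using the restriction of $\omega$ to a cube of side $L$ as a trial state gives
\be
E_0\le V\omega(\hd_0)+O(L^{d-1}).
\ee
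We now use an exponential weight, in the manner of Combes and Thomas \cite{CT}. The normalized vector $|\Psi_\lambda\rangle\propto e^{\lambda\hat B}|\Psi\rangle$ is an eigenvector of the translations. It is also an eigenvector of $e^{\lambda\hat B}H_0e^{-\lambda\hat B}$ with eigenvalue $E_0$. For small $\lambda$, \fr{conj} therefore implies
\be
\langle\Psi_\lambda|\hd_0|\Psi_\lambda\rangle\le E_0/V+8|\lambda|\,\|B\|_*\|\hd_0\|_* .
\ee
Take any sequence with $L\to\infty$ and $\lambda\to0$. Every local limit point of $|\Psi_\lambda\rangle$ is a translationally invariant state with energy per site at most $\omega(\hd_0)$, and so equals $\omega$. By compactness, $\langle\Psi_\lambda|B|\Psi_\lambda\rangle\to\omega(B)$ along every such sequence. This includes sequences with $\lambda=0$. Hence there are $\lambda_0$ and $L_0$ such that
\be
\big|\langle\Psi_\lambda|B|\Psi_\lambda\rangle-\langle B\rangle\big|\le\eta
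\ee
for $|\lambda|\le\lambda_0$ and $L\ge L_0$. Integrating $\partial_\lambda\ln\|e^{\lambda\hat B}\Psi\|=V\langle\Psi_\lambda|B|\Psi_\lambda\rangle$ from $0$ to $\lambda$ gives \fr{sharp}.

{\sl Time evolution.} Let $|\chi\rangle$ be sharp, and fix a local Hermitian $O$ and $\eta>0$. Truncate the Taylor series of $O(s)$ at a sufficiently high order, and evaluate it on a sufficiently fine grid in $[-\tau,\tau]$. By \fr{taylor} this produces a finite list of local Hermitian operators, independent of $L$, with the following property. For each $|s|\le\tau$ some $B$ in the list satisfies $\|O(s)-B\|_*\le\eta$ for all large $L$.

Choose $\lambda_0$ and $L_0$ such that \fr{sharp} and $8\lambda_0\|B\|_*\le1$ hold for the whole list. Then \fr{compare} with $A=O(s)$ gives
\bea
\ln\big\|e^{\lambda\hat O}e^{-iHs}\chi\big\|&=&\ln\big\|e^{\lambda\hat O(s)}\chi\big\|\nn
&\le&2V\eta|\lambda|+\ln\big\|e^{\lambda\hat B}\chi\big\|\nn
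&\le&V\big(\lambda\langle\chi|O(s)|\chi\rangle+4\eta|\lambda|\big).\qquad
\eea
Since $\eta$ is arbitrary, $e^{-iHs}|\chi\rangle$ is sharp, with constants that are uniform in $|s|\le\tau$. By induction $|\Psi(n\tau)\rangle$ is sharp for every integer $n$. Finitely many $n$ suffice to cover $[-T,T]$, and \fr{mgf} follows.

\subsection{Failure at times proportional to $L$}

Consider the quantum domino chain \cite{LK},
\be
H=\frac12\sum_j\sigma^x_j\big(1-\sigma^z_{j-1}\sigma^z_{j+1}\big),\qquad O=\frac{1-\sigma^z_1}2,
\ee
with every spin initially in the state $\sqrt{1-1/L}\,|\!\uparrow\rangle+L^{-1/2}|\!\downarrow\rangle$. These product states satisfy \fr{cluster} uniformly in $L$. Both $H$ and $O$ conserve the number of domain walls, and we choose an eigenbasis that contains the fully polarized state $|\!\uparrow\cdots\uparrow\rangle$. Its weight tends to $1/e$. It is annihilated by $H$ and by $O$, so $w_\Phi(t)=0$ for this state at all times.

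Since $O\ge0$, the true value $\langle O(t)\rangle$ is at least the contribution of the sector with two domain walls. Let $|m\rangle$, for $1\le m\le L-1$, be the normalized zero-momentum state with one block of $m$ down spins. Then
\be
H|m\rangle=2\big(|m-1\rangle+|m+1\rangle\big),
\ee
where $|0\rangle$ and $|L\rangle$ are to be read as zero. The component of $|\Psi\rangle$ in this sector is $e^{-1/2}|1\rangle$, up to a vector whose norm tends to zero. Put $\psi_m(t)=\langle m|e^{-iHt}|1\rangle$ and $M(t)=\sum_mm|\psi_m(t)|^2$. Uniformly in $t$,
\be
\langle O(t)\rangle\ge\frac{M(t)}{eL}-o(1).
\ee
Evaluating the double commutator of $H$ with the block length gives
\be
\ddot M=8\big(|\psi_1|^2-|\psi_{L-1}|^2\big),\qquad\dot M(0)=0 .
\ee
In this sector $\|H\|\le4$. Hence $|\psi_1|\ge1-4t$, and $|\psi_{L-1}|\le\sum_{n\ge L-2}(4t)^n/n!$, which is exponentially small in $L$ for $0\le t\le L/20$. Because $\int_0^{1/4}8(1-4t)^2dt=2/3$, we have $\dot M\ge2/3-o(1)$ for $1/4\le t\le L/20$. We conclude that
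\be
\liminf_{L\to\infty}\,\langle O(\alpha L)\rangle\ge\frac{2\alpha}{3e},\qquad0<\alpha\le\frac1{20},
\ee
whereas \fr{CE} gives zero on an eigenstate of limiting weight $1/e$.

\end{document}
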